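\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\lazy}{\mathrm{lazy}}

\begin{document}
\title{\bf A short proof of cutoff for random walks on graphs with an added weighted random matching}
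\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G^*$ be a connected bounded degree graph $G$ on $n$ vertices together with a uniform perfect matching whose edges have weight $\eps$. Baran, Hermon, \v{S}arkovi\'c and Sousi proved that the random walk on $G^*$ has cutoff if $G$ has linear growth of entropy and $1/\eps\ll\log n$, or if $G$ has polynomial growth and $\log(1/\eps)\ll\log n$. We give a short self-contained proof of both theorems, including their statements about smaller weights. The proof takes place on the finite graph and uses no limiting tree. Its main step is a first moment bound on closed paths, which shows that transition probabilities are governed by a Green distance summed along the cut times of the walk.
\end{abstract}

\section{Introduction}

How weak can a random perturbation of a graph be and still force the random walk to mix abruptly? Baran, Hermon, \v{S}arkovi\'c and Sousi~\cite{BHSS} studied this question in the following model. Our purpose is to give a simpler proof of their answer.

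\begin{definition}\label{def:model}
Let $G=(V,E)$ be a connected simple graph with an even number $n$ of vertices, and let $\eps\in(0,1)$. Choose a perfect matching of $V$ uniformly at random, and write $\eta(x)$ for the partner of $x$. The multigraph $G^*$ consists of the edges of $G$, with weight $1$, and the \emph{matching edges} $\{x,\eta(x)\}$, with weight $\eps$. At each step the random walk on $G^*$ follows an incident edge chosen with probability proportional to its weight.
\end{definition}

We consider sequences of such models with $n\to\infty$, and suppress the dependence of $G$ and $\eps$ on $n$. Let $P$ be the transition matrix of the walk on $G^*$ and $\pi$ its invariant distribution. Set
\[
d_x(t)=\sum_y\big(\pi(y)-P^t(x,y)\big)^+,\qquad d(t)=\max_xd_x(t),\qquad \tmix(\theta)=\min\{t:d(t)\le\theta\}.
\]
Non-integer times are rounded down. A superscript $G$ refers to the simple random walk on $G$, whose transition matrix is $P_G$, and the superscript ``$G,\lazy$'' refers to $\frac12(I+P_G)$.

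A sequence of chains has \emph{cutoff at time $t_n$} if $\tmix(\theta)/t_n\to1$ for every $\theta\in(0,1)$. The walk on $G^*$ has cutoff \emph{with high probability} (whp) if this convergence holds in probability for a deterministic sequence $t_n$. By a diagonal argument this is equivalent to the formulation with a window $o(t_n)$ in~\cite{BHSS}. The symbols $\ll$ and $\asymp$ have their usual meanings, and $H$ denotes Shannon entropy.

\subsection{Results}

We prove the following two theorems, which are Theorems~1.2 and~1.3 in the arXiv version of~\cite{BHSS}.

\begin{theorem}\label{thm:entropy}
Fix $\Delta,a_0,b_0>0$. Suppose that $G$ has degrees at most $\Delta$, and that the simple random walk $Y$ on $G$, from any starting vertex, satisfies $H(Y_t)\ge b_0t$ for all $t\le a_0\log n$.
\begin{enumerate}[(a)]
\item If $\eps\gg1/\log n$, then whp the walk on $G^*$ has cutoff at a time of order $\log n$.
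\item If $\eps\ll1/\tmix^G(\theta)$ for some $\theta\in(0,1)$, then cutoff on $G^*$ is equivalent to cutoff on $G$.
\item If $\eps\asymp1/\tmix^{G,\lazy}(\frac14)$ and the lazy walk on $G$ has no cutoff, then the walk on $G^*$ has no cutoff.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:poly}
Fix $\Delta>0$ and a polynomial $p$. Suppose that $G$ has degrees at most $\Delta$, and that for every $r$ its balls of radius $r$ have at most $p(r)$ vertices. If $\eps=n^{-o(1)}$, then whp the walk on $G^*$ has cutoff at a time of order $\frac{\log n}{\eps\log(2/\eps)}$. Statements (b) and (c) of Theorem~\ref{thm:entropy} hold as well.
\end{theorem}

We write $\log(2/\eps)$ in place of the $\log(1/\eps)$ of~\cite{BHSS} so that the formula remains correct when $\eps\to1$. Both cutoff statements come from a single theorem, in which $h$ plays the role of the entropy gained per matching edge.

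\begin{assumption}\label{ass}
The degrees of $G$ are at most a constant $\Delta$. With $T=\lceil1/\eps\rceil$, there are a constant $\alpha\in(0,1)$ and a sequence $h\ll\log n$ such that:
\begin{enumerate}[(A)]
\item every ball of radius $T$ in $G$ has at most $e^h$ vertices;
\item for every set $A$ of at most $e^{\alpha h}$ vertices, the simple random walk on $G$, from any vertex of $A$, leaves $A$ within $T$ steps with probability at least $\alpha$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, whp the walk on $G^*$ has cutoff at a time $t_n\asymp\frac{\log n}{\eps h}$.
\end{theorem}

\begin{remark}
The paper~\cite{BHSS} contains further results that we do not reprove. These are its estimates on the cutoff window, its examples of expanders with $\eps\asymp1/\log n$, the absence of cutoff for transitive graphs of polynomial growth with polynomially small $\eps$, and the sketch for arbitrary graphs with $\eps\gg\log\log n/\log n$.
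\end{remark}

\subsection{Relation to other works}

Hermon, Sly and Sousi~\cite{HSS} proved cutoff for $\eps=1$, and Dubail~\cite{Dubail} treated more general superpositions with weights of constant order. These papers and~\cite{BHSS}, like the recent work~\cite{SY} on preferential attachment graphs, proceed along the lines of~\cite{BLPS}. They prove concentration of speed and entropy on an infinite random tree-like graph, and then couple a truncated part of it to the finite graph. For small weights,~\cite{BHSS} also needs a reversal of paths at random times and the hitting time criterion of~\cite{BHP}. It deals with three ranges of $\eps$ separately, referring to~\cite{HSS} for the larger weights. Our argument needs none of these steps, and it covers the three ranges at once.

Several of our ingredients have earlier sources. The Green distance is due to Blach\`ere and Brofferio~\cite{BB}. Its speed is identified with the entropy in~\cite{BHM} for groups and in~\cite{Gilch} for free products, and its almost additivity along a walk is exploited in~\cite{MS}. Green functions of covering graphs are used to prove cutoff in~\cite{BL}. Our cut times are a finite version of the regeneration times of~\cite{BLPS,HSS}, and those papers also end the upper bound with the spectral gap, as we do. The gap estimate itself is due to~\cite{HSS} for $\eps=1$; we include a direct proof. First moment bounds on closed paths in random graphs go back to Broder and Shamir~\cite{BrS}.

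Passing from typical to worst starting points by a short initial run is the strategy of~\cite{BLP}. To carry it out we reveal heavy edges first, as in~\cite{BCS}, and apply concentration to edges revealed last, as in~\cite{BS}. A sparse set of random edges is also held in reserve in~\cite{SW}. The use of a maximal function in Section~\ref{sec:other} follows~\cite{BHP}.

\subsection{Overview}

Let $X$ be the stationary walk on $G^*$. We define a distance $\rho(x,y)$ as minus the logarithm of a discounted probability of reaching $y$ from $x$. A $\rho$-ball of radius $(1-\delta)\log n$ has $o(n)$ vertices, so the walk is far from mixed while $\rho(X_0,X_t)\le(1-\delta)\log n$.

For the converse, consider the matching edges that $X$ uses exactly once up to time $t$. Suppose that a second walk from $X_0$ arrives at $X_t$ without using these edges in the same order and direction. Then the two walks form a closed path that uses some matching edge exactly once. This has probability roughly $1/n$, because that edge must join two prescribed vertices. Hence $P^t(X_0,X_t)$ is at most about $e^{-S_t}+1/n$, where $S_t$ is the sum of the distances between consecutive such edges. Once $S_t\ge\log n$, the spectral gap completes the mixing in negligible time.

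Now divide the time interval into blocks. By the triangle inequality, the sum of the distances across the blocks is at least $\rho(X_0,X_t)$ and at most $S_t+o(\log n)$. This sum satisfies a law of large numbers, so the two bounds meet. That gives cutoff from a typical vertex. A separate argument shows that from every vertex the walk soon hits a typical one.

\subsection{Organisation}

Section~\ref{sec:green} introduces the Green distance, and Section~\ref{sec:cuts} relates it to transition probabilities. Theorem~\ref{thm:main} is proved in Section~\ref{sec:cutoff}. Section~\ref{sec:specific} verifies Assumption~\ref{ass} for the two families of graphs, and Section~\ref{sec:other} treats the smaller weights. Appendix~\ref{app} contains the spectral gap estimate.

\section{Green distance}\label{sec:green}

Until the end of Section~\ref{sec:cutoff}, Assumption~\ref{ass} is in force and $n$ is large. The letters $c,C$ denote positive constants that do not depend on $n$, on $\eta$ or on any vertex. We write $\bP_x$ and $\bP_\pi$ for the law of the walk $X$ given $\eta$, while $\PP$ also averages over $\eta$. Set
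\[
g=\frac{\log n}{h},\qquad w=\Big\lceil\frac{\sqrt g}{\eps}\Big\rceil,\qquad t_*=\Big\lfloor\frac{g^2}{\eps}\Big\rfloor,\qquad \beta=1-\frac{\eps}{g^2}.
\]
The mixing time will be of order $g/\eps$, so $w$ is a negligible time and $t_*$ is a safe time horizon. Since $G$ is connected, (A) gives $e^h\ge T+1\ge3$. Thus
\[
h\ge1,\qquad 1/\eps\le e^h=n^{o(1)},\qquad 1\ll g\le\log n,\qquad t_*=n^{o(1)},\qquad \beta^{-t_*}\le C.
\]

\subsection{Some preliminary bounds}

Step $u$ of the walk leads from $X_{u-1}$ to $X_u$, and paths record which edges they use. A step along the matching edge from $a$ to $\eta(a)$ is called a \emph{crossing from $a$}, and we say that it \emph{enters} $\eta(a)$. We use three elementary facts throughout.
\begin{itemize}
\item The walk is reversible and $\pi(x)$ is proportional to $\deg_G(x)+\eps$. In particular $\pi$ does not depend on $\eta$, and $\pi(x)\asymp1/n$.
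\item Given the past, each step is a crossing with probability between $\eps/(\Delta+1)$ and $\eps$.
\item The walk follows a given path of length $u$ in $G$ with probability at least $(1+\eps)^{-u}$ times the corresponding probability for the simple random walk on $G$.
\end{itemize}

\begin{lemma}\label{lem:gap}
There is $c_*=c_*(\Delta)\in(0,1)$ such that whp all eigenvalues of $P$, apart from a simple eigenvalue $1$, have absolute value at most $\lambda:=1-c_*\eps$.
\end{lemma}

The proof is a union bound and is given in Appendix~\ref{app}. We call this event $\Omega$. Estimates stated on $\Omega$ are uniform over $\eta\in\Omega$. On $\Omega$, if $\phi$ depends on the stationary walk up to time $u$ and $\psi$ depends on it from time $u+r$ onwards, then the Markov property gives
\begin{equation}\label{eq:cov}
|\Cov(\phi,\psi)|\le\lambda^r\,\big\|\bE_\pi[\phi\mid X_u]\big\|_2\,\big\|\bE_\pi[\psi\mid X_{u+r}]\big\|_2 .
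\end{equation}
Let $\Gamma_r=\eps\sum_{u\ge r}\beta^uP^u$. The rows of $\Gamma_0$ sum to $g^2$. Separating the projection onto constants from each $P^u$, we see that on $\Omega$
\begin{equation}\label{eq:green}
\Gamma_r(x,y)\le Cg^2/n+E_r(x,y),\qquad\text{where }\ \|E_r\|_{\ell^2(V)\to\ell^2(V)}\le C\lambda^r .
\end{equation}

\begin{lemma}\label{lem:escape}
On $\Omega$ the following hold for all $x\in V$ and $A\subseteq V$.
\begin{enumerate}[(i)]
\item The $\bP_x$-probability of a crossing from $A$ at a step in $(r,t_*]$ is at most $C\big(g^2|A|/n+\lambda^r\sqrt{|A|}\big)$.
\item For each constant $K$ there is $c>0$ such that if $|A|\le Ke^{\alpha h/2}$, then with $\bP_x$-probability at least $c$ there is no crossing from $A$ in the first $t_*$ steps.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability in (i) is at most $\eps\sum_{u=r}^{t_*-1}P^u(x,A)\le C\Gamma_r(x,A)$, so (i) follows from~\eqref{eq:green}.

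For (ii), let $A'$ be the set of starting points from which a crossing from $A$ within $t_*$ steps has probability more than $\frac12$. Since $g^2|A|/n\to0$, we have $E_0\one_A\ge c$ on $A'$, and so $|A'|\le C|A|$. It suffices to show that from any vertex of $A'$, with probability at least $c$, the walk leaves $A'$ using only edges of $G$. If $|A'|\le e^{\alpha h}$, this follows from (B) and $(1+\eps)^{-T}\ge e^{-2}$. Otherwise $e^{\alpha h}<CKe^{\alpha h/2}$, so $|A'|\le(CK)^2$, and by connectivity some path in $G$ of bounded length leaves $A'$.
\end{proof}

\subsection{Growth of the Green distance}

\begin{definition}
Let $\sigma_y$ be the first step that is a crossing entering $y$. The \emph{Green distance} is
\[
\rho(x,y)=-\log\bE_x\big[\beta^{\sigma_y}\big].
\]
\end{definition}

This function is non-negative, and the strong Markov property gives $\rho(x,z)\le\rho(x,y)+\rho(y,z)$. We use no other property of a metric. Summing over all crossings that enter $y$ shows that $e^{-\rho(x,y)}\le\Gamma_0(x,\eta(y))$. Therefore, for every $r$,
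\begin{equation}\label{eq:ball}
\big|\{y:\rho(x,y)\le r\}\big|\le g^2e^r .
\end{equation}
On $\Omega$ the rows of $E_0$ have bounded $\ell^2$ norm, and $e^{-\alpha h/4}\gg g^2/n$. So~\eqref{eq:green} also gives
\begin{equation}\label{eq:smallball}
|B(x)|\le Ce^{\alpha h/2},\qquad\text{where }\ B(x):=\{y:\rho(x,y)\le\alpha h/4\}.
\end{equation}

\begin{lemma}\label{lem:speed}
For all $\eta$, all $x$ and all $T\le r\le t_*$,
\[
\bP_x\Big(\max_{0\le u\le r}\rho(x,X_u)>13\eps rh\Big)\le Ce^{-\eps r}.
\]
\end{lemma}

\begin{proof}
The number $N$ of crossings in $r$ steps satisfies $\bE_xe^N\le(1+2\eps)^r$, so $\bP_x(N>3\eps r)\le e^{-\eps r}$. A path of length at most $r$ with at most $3\eps r$ crossings splits into at most $r/T+3\eps r+1\le5\eps r$ pieces, each consisting of at most $T$ edges of $G$ followed by at most one crossing. By (A), such paths from $x$ reach at most $(2e^h)^{5\eps r}\le e^{10\eps rh}$ vertices.

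After visiting $y$, the walk can enter $y$ by crossing its matching edge twice. Hence
\[
\bP_x(X\text{ visits }y\text{ by time }r)\le\beta^{-r-2}\Big(\frac{\Delta+1}{\eps}\Big)^2e^{-\rho(x,y)}\le Ce^{2\eps rh-\rho(x,y)} .
\]
Sum this over those of the above vertices that have $\rho(x,y)>13\eps rh$.
\end{proof}

\section{Relating the Green distance to transition probabilities}\label{sec:cuts}

In this section $X_0$ has law $\pi$ and $t\le t_*$.

\begin{definition}
A step $u\le t$ is a \emph{cut time} of $(X_0,\dots,X_t)$ if it crosses a matching edge that is used at no other step in $[1,t]$. Let $u_1<\dots<u_k$ be the cut times, put $b_0=X_0$ and $b_j=X_{u_j}$, and define
\[
S_t=\sum_{j=1}^k\rho(b_{j-1},b_j).
\]
\end{definition}

\subsection{Cut times}

By reversibility, given that step $u$ crosses from $a$ to $b$, the reversed past and the future are independent walks from $a$ and from $b$. We use this in the next two proofs.

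\begin{lemma}\label{lem:cuts}
On $\Omega$, any given $w$ consecutive steps in $[1,t]$ include a cut time with $\bP_\pi$-probability at least $1-C/\sqrt g$.
\end{lemma}

\begin{proof}
Let $I_u$ indicate that $u$ is a cut time. Let $I_u^r\ge I_u$ indicate that step $u$ crosses a matching edge that is used at no other step in $[u-r,u+r]\cap[1,t]$. Lemma~\ref{lem:escape}, applied to the two endpoints of this edge, gives
\[
c\eps\le\bE_\pi I_u\le\bE_\pi I_u^r\le\eps,\qquad \bE_\pi[I_u^r-I_u]\le C\eps(\lambda^r+g^2/n).
\]
For $u<v$ take $r=\lfloor(v-u-1)/3\rfloor$. Both $\bE_\pi[I_u^r\mid X_{u+r}]$ and $\bE_\pi[I_v^r\mid X_{v-r-1}]$ are at most $\eps$, so~\eqref{eq:cov} yields
\[
\bE_\pi[I_uI_v]\le\bE_\pi I_u^r\;\bE_\pi I_v^r+\eps^2\lambda^r\le\bE_\pi I_u\;\bE_\pi I_v+C\eps^2(\lambda^r+g^2/n).
\]
The number of cut times among the $w$ steps thus has mean at least $c\eps w$ and variance at most $C\eps w$. Now apply Chebyshev's inequality.
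\end{proof}

\begin{lemma}\label{lem:order}
There are constants $K$ and $c_1>0$ such that on $\Omega$ we have $\bP_\pi(S_t\ge\log n)\ge c_1$ for $t=\lceil Kg/\eps\rceil$.
\end{lemma}

\begin{proof}
Let $J$ count the steps $u\le t$ with the following property: step $u$ crosses from some $a$ to some $b$, no earlier step uses this edge, and no later step up to $t$ is a crossing from $\{a,b\}\cup\eta(B(b))$. Each such $u$ is a cut time, and the next cut time, if there is one, enters a vertex outside $B(b)$. So $S_t\ge(J-1)\alpha h/4$.

By~\eqref{eq:smallball} and Lemma~\ref{lem:escape}(ii) we have $\bE_\pi J\ge c\eps t$, with $c$ independent of $K$. Since $J$ is at most the number of crossings, $\bE_\pi J^2\le2(\eps t)^2$. The Paley--Zygmund inequality gives $\bP_\pi(J\ge c\eps t/2)\ge c^2/8$. On this event $S_t\ge gh=\log n$, provided $K$ is large enough.
\end{proof}

\subsection{Closed paths}

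\begin{lemma}\label{lem:closed}
For $1\le i\le\ell\le2t_*$,
\[
\PP\big(X_\ell=X_0,\text{ and step $i$ crosses a matching edge used at no other step in }[1,\ell]\big)\le C\eps/n .
\]
\end{lemma}

\begin{proof}
Rotate the closed path so that step $i$ comes first. As $\pi\le C/n$, the probability is at most
\[
\frac{C\eps}{n}\sum_{a\ne b}\ \sum_{\gamma}q(\gamma)\,\PP\big(\gamma\subseteq G^*,\ \eta(a)=b\big).
\]
Here $\gamma$ runs over the possible paths of length $\ell-1$ from $b$ to $a$ whose matching edges avoid $a$ and $b$. The weight $q(\gamma)$ is the product of the probabilities of its steps, which does not depend on $\eta$. The event $\gamma\subseteq G^*$ fixes at most $\ell$ matching edges, so conditionally on it $\eta(a)=b$ has probability at most $1/(n-1-2\ell)\le2/n$. The display is therefore at most
\[
\frac{C\eps}{n^2}\sum_{a,b}\EE\,P^{\ell-1}(b,a)\le\frac{C\eps}{n}.\qedhere
\]
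\end{proof}

\begin{proposition}\label{pro:heat}
There is a function $Z\ge0$ of $\eta$ and $X$ such that
\[
P^t(X_0,X_t)\le Ce^{-S_t}+Z\qquad\text{and}\qquad\EE Z\le Cg^6/n .
\]
\end{proposition}

\begin{proof}
Let $X'$ be a second walk from $X_0$, conditionally independent of $X$. Then $P^t(X_0,X_t)$ is the conditional probability of $X'_t=X_t$ given $\eta$ and $X$. Say that $X'$ \emph{follows} $X$ if by time $t$ it enters $b_1,\dots,b_k$ in this order, possibly with other crossings in between. By the strong Markov property and Markov's inequality, this has conditional probability at most
\[
\beta^{-t}\prod_{j=1}^k\bE_{b_{j-1}}\big[\beta^{\sigma_{b_j}}\big]\le Ce^{-S_t}.
\]
Let $Z$ be the conditional probability that $X'_t=X_t$ although $X'$ does not follow $X$.

Let $e_j$ be the edge used by $X$ at step $u_j$, and let $v_j$ be the first step at which $X'$ uses $e_j$. If $X'_t=X_t$ and $X'$ does not follow $X$, then one of the three cases below occurs. In each case we find $u,v\le t$ such that the path
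\[
X'_v,\dots,X'_0=X_0,\dots,X_u
\]
is closed and uses some matching edge exactly once. For fixed $u$ and $v$ this path is a stationary walk, by reversibility, so Lemma~\ref{lem:closed} applies to it.
\begin{enumerate}[1.]
\item \emph{$v_k>t$.} Take $u=v=t$. The edge $e_k$ is used once. Summing over its position gives probability at most $t\cdot C\eps/n$.
\item \emph{For some $j$ we have $v_j\le t$, and step $v_j$ of $X'$ is a crossing from $b_j$.} Take $u=u_j$ and $v=v_j-1$. The last step of the path uses an edge that is used only once, and the next step of $X'$ is a crossing. Summing over $u$ and $v$ gives at most $t^2\eps\cdot C\eps/n$.
\item \emph{For some $j\ge2$ we have $v_j\le t$ and $v_j<v_{j-1}$, and step $v_j$ of $X'$ enters $b_j$.} Take $u=u_j-1$ and $v=v_j-1$. The edge $e_{j-1}$ is used once, and the next steps of both walks are crossings. Summing over $u$, $v$ and the position of $e_{j-1}$ gives at most $t^3\eps^2\cdot C\eps/n$.
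\end{enumerate}
Since $\eps t\le g^2$, these three bounds add up to at most $Cg^6/n$.
\end{proof}

\section{Proof of cutoff}\label{sec:cutoff}

\subsection{Mixing from a typical vertex}

Let $\bar d(t)=\sum_x\pi(x)d_x(t)$ and $D(t)=\EE\,\bar d(t)$. Both are non-increasing in $t$.

\begin{lemma}\label{lem:tv}
Let $t\le t_*$ be deterministic and fix $\delta\in(0,1)$.
\begin{enumerate}[(i)]
\item For every $\eta$ we have $\bar d(t)\ge\bP_\pi\big(\rho(X_0,X_t)\le(1-\delta)\log n\big)-o(1)$.
\item With high probability $\bar d(t+w)\le\bP_\pi(S_t<\log n)+o(1)$.
\item With high probability $|\bar d(t)-D(t)|=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because, by~\eqref{eq:ball}, a $\rho$-ball of radius $(1-\delta)\log n$ has $\pi$-measure at most $Cg^2n^{-\delta}$.

For (ii), the part of the measure $P^t(x,\cdot)$ that lives on $\{y:P^t(x,y)\le g^7/n\}$ has a density with $L^2(\pi)$ norm at most $Cg^{7/2}$. So on $\Omega$
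\[
d_x(t+w)\le\bP_x\big(P^t(x,X_t)>g^7/n\big)+Cg^{7/2}\lambda^w,
\]
and the last term tends to $0$. Average over $x$. By Proposition~\ref{pro:heat}, if $P^t(X_0,X_t)>g^7/n$, then $S_t<\log n$ or $Z>g^7/(2n)$. The latter event has $\PP$-probability at most $C/g$, so whp its $\bP_\pi$-probability is $o(1)$.

For (iii), suppose that two matchings differ at only four vertices. The two stationary walks can be coupled until the first crossing from one of these vertices, so the two values of $\bar d(t)$ differ by at most $C\eps t/n\le Cg^2/n$. Reveal the matching one edge at a time. Any two outcomes of one step can be coupled so that the final matchings differ at four vertices at most. The resulting martingale therefore has $n/2$ increments, each at most $Cg^2/n$, and $\Var\bar d(t)\le Cg^4/n$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $t\asymp g/\eps$ be deterministic and fix $\delta\in(0,1)$. With high probability,
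\[
\bar d\big((1-\delta)t\big)\ge1-\delta\qquad\text{or}\qquad\bar d\big((1+\delta)t\big)\le\delta .
\]
\end{lemma}

\begin{proof}
Fix $\eta\in\Omega$. Put $s=\lceil g^{3/4}/\eps\rceil$ and
\[
\xi_i=\rho(X_{(i-1)s},X_{is}),\qquad\mu=\bE_\pi\min(\xi_1,13\eps sh).
\]
Note that $\mu=o(\log n)$. We claim that for $m\asymp g^{1/4}$, with $\bP_\pi$-probability $1-o(1)$,
\begin{equation}\label{eq:sandwich}
\rho(X_0,X_{ms})\le\sum_{i=1}^m\xi_i\le S_{ms}+o(\log n)\qquad\text{and}\qquad\sum_{i=1}^m\xi_i=m\mu+o(\log n).
\end{equation}

The first inequality is the triangle inequality. For the second, by Lemma~\ref{lem:cuts}, except with probability $Cm/\sqrt g=o(1)$ each of the $m$ blocks has a cut time among its first $w$ steps and among its last $w$ steps. Apply Lemma~\ref{lem:speed} with $r=w$ at the start of each block and after each crossing. The expected number of these times is $O(g)$. So, except with probability $Cge^{-\sqrt g}$, from none of them does the walk travel $\rho$-distance more than $13\eps wh$ within $w$ steps. Splitting each block at its cut times now gives
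\[
\sum_{i=1}^m\xi_i\le S_{ms}+26m\eps wh=S_{ms}+O(g^{3/4}h).
\]
For the last claim in~\eqref{eq:sandwich}, Lemma~\ref{lem:speed} shows that with probability $1-o(1)$ no $\xi_i$ exceeds $13\eps sh$. By~\eqref{eq:cov} and $\lambda^s\le\frac12$, the sum of the truncated variables has variance at most $Cm(\eps sh)^2=O(g^{7/4}h^2)=o(\log^2n)$. This proves~\eqref{eq:sandwich}.

If $\mu t/s\le\log n$, take $m=\lceil(1-\delta)t/s\rceil$. Then $\rho(X_0,X_{ms})\le(1-\delta/2)\log n$ with probability $1-o(1)$, and Lemma~\ref{lem:tv}(i) gives the first alternative. If $\mu t/s>\log n$, take $m=\lceil(1+\delta/2)t/s\rceil$. Then $S_{ms}\ge\log n$ with probability $1-o(1)$, and $ms+w\le(1+\delta)t$. So Lemma~\ref{lem:tv}(ii) gives the second alternative.
\end{proof}

\begin{proposition}\label{pro:typical}
There is a deterministic sequence $t_n\asymp g/\eps$ such that $D((1-\delta)t_n)\to1$ and $D((1+\delta)t_n)\to0$ for every $\delta\in(0,1)$.
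\end{proposition}

\begin{proof}
Let $t_n=\min\{t:D(t)\le1-c_1/2\}$, with $c_1$ from Lemma~\ref{lem:order}. Lemmas~\ref{lem:speed} and~\ref{lem:tv}(i) show that $D(g/(26\eps))\to1$. Lemmas~\ref{lem:order} and~\ref{lem:tv}(ii) show that $t_n\le(K+1)g/\eps$. Hence $t_n\asymp g/\eps$.

Fix $\delta<c_1/4$. By Lemmas~\ref{lem:dichotomy} and~\ref{lem:tv}(iii), for any sequence $t\asymp g/\eps$ and large $n$ we have $D((1-\delta)t)\ge1-2\delta$ or $D((1+\delta)t)\le2\delta$. The definition of $t_n$ excludes the first alternative for $t=t_n/(1-\delta)$, and the second for $t=(t_n-1)/(1+\delta)$. Therefore
\[
D\Big(\frac{1+\delta}{1-\delta}\,t_n\Big)\le2\delta\qquad\text{and}\qquad D\Big(\frac{1-\delta}{1+\delta}\,(t_n-1)\Big)\ge1-2\delta .
\]
The result follows because $D$ is monotone and $\delta$ can be arbitrarily small.
\end{proof}

\subsection{Mixing from the worst vertex}

\begin{proposition}\label{pro:worst}
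Let $t\le t_*/2$ be deterministic with $D(t)\to0$, and fix $\theta\in(0,1)$. There is $c>0$ such that whp the following holds. From every vertex, the walk hits $M:=\{y:d_y(t)\le\theta\}$ within $3w$ steps with probability at least $c$.
\end{proposition}

\begin{proof}
The event $\Omega'=\Omega\cap\{\bar d(t)\le\sqrt{D(t)}\}$ holds whp. Fix a vertex $x$. It suffices to show that the probability that $\Omega'$ holds and the conclusion fails at $x$ is $o(1/n)$. We first spread the walk over many unrevealed edges, and then show that a fair share of these edges lead to good vertices.

\smallskip\noindent\emph{Step 1: spreading the walk.} We reveal matching edges one at a time, and write $R$ for the set of their endpoints, which is initially empty. For $a\notin R$, let $\nu(a)$ be the $\bP_x$-probability that the first crossing from $V\setminus R$ occurs within $2w$ steps and is from $a$. This depends only on the revealed edges. As long as some $a$ has $\nu(a)>(\log n)^{-2}$, we reveal the edge at the first such vertex and update $R$ and $\nu$.

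At each chosen vertex the expected number of crossings from it in $2w$ steps exceeds $(\log n)^{-2}$, while the total over all vertices is at most $2\eps w\le4\sqrt{\log n}$. So the procedure ends with
\[
|R|\le(\log n)^3\qquad\text{and}\qquad\max_a\nu(a)\le(\log n)^{-2},
\]
and the rest of the matching is conditionally uniform. The support $A$ of $\nu$ lies within $G$-distance $2w$ of $R\cup\{x\}$. By (A), $|A|\le(|R|+1)e^{5h\sqrt g}=n^{o(1)}$.

We claim that $\nu(A)\ge c_2$ on $\Omega$, for a constant $c_2>0$. With probability $1-o(1)$ some step in $(w,2w]$ is a crossing. So it is enough that, with probability at least $c$, none of these steps is a crossing from $R$. If $h\le\sqrt{\log n}$, then $\lambda^w\le\exp(-c_*(\log n)^{1/4})$ and Lemma~\ref{lem:escape}(i) applies. Otherwise $|R|\le e^{\alpha h/2}$ and Lemma~\ref{lem:escape}(ii) applies.

\smallskip\noindent\emph{Step 2: defining good vertices.} Reveal the matching edges with both endpoints in $A$, and let $A_1$ be the rest of $A$. The probability that there are two such edges is $O(|A|^4/n^2)=o(1/n)$. Outside this event, $\nu(A_1)\ge c_2/2$ on $\Omega$.

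Now \emph{mark} $\lceil\sqrt n\rceil$ matching edges, chosen uniformly among those that avoid $R\cup A$. Let $U$ consist of their endpoints together with $\eta(A_1)$. The matching edges on $U\cup A_1$ are called \emph{hidden}. Let $\F$ be generated by what has been revealed so far, the set $U$, and all matching edges that are not hidden. Given $\F$, all matchings of $U\cup A_1$ with no edge inside $A_1$ are equally likely. Hence $(\eta(a))_{a\in A_1}$ is a uniform sample without replacement from $U$.

Let $P_\circ$ be the transition matrix of the walk killed when it crosses a hidden edge, and let $d^\circ_y=\sum_z(\pi(z)-P_\circ^t(y,z))^+$. These are $\F$-measurable, and
\begin{equation}\label{eq:killed}
d_y(t)\le d_y^\circ\le d_y(t)+\bP_y(\text{a hidden edge is crossed within $t$ steps}).
\end{equation}
Let $c_3$ be the constant of Lemma~\ref{lem:escape}(ii) for sets of size two. Call $b\in U$ \emph{good} if
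\[
P_\circ^w\big(b,\{y:d_y^\circ\le\theta\}\big)\ge c_3/2 .
\]
The set of good vertices is $\F$-measurable. By~\eqref{eq:killed}, $P^w(b,M)\ge c_3/2$ for every good $b$.

We claim that for every $\eta\in\Omega'$, with probability at least $\frac12$ over the marks, at least half of $U$ is good. Choose a uniform endpoint $b$ of a uniform marked edge $e$, and run the walk from $b$ for $w+t$ steps. The law of $b$ is at most $C\pi$. Averaging over the marks, $b$ and the walk, we have the following.
\begin{itemize}
\item The mean of $d_{X_w}(t)$ is at most $C\bar d(t)=o(1)$.
\item The edge $e$ is crossed at a step in $(w,w+t]$ with probability $o(1)$, by Lemma~\ref{lem:escape}(i).
\item A hidden edge other than $e$ is crossed with probability at most $Cg^2(|A|+\sqrt n)/n=o(1)$. For the edges at $A_1$ this follows from stationarity. For the marked edges, note that given $b$ and the walk, each edge other than $e$ is marked with probability at most $C/\sqrt n$.
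\end{itemize}
By~\eqref{eq:killed} the mean of $d^\circ_{X_w}$ is then $o(1)$. So with probability $1-o(1)$ we have $d^\circ_{X_w}\le\theta$ and no hidden edge other than $e$ is crossed. On the other hand, given the marks and $b$, the edge $e$ is not crossed with probability at least $c_3$. By Markov's inequality, $b$ is good with probability $1-o(1)$. Since $|A_1|=o(\sqrt n)$, a second use of Markov's inequality proves the claim.

\smallskip\noindent\emph{Step 3: revealing the hidden edges.} Let $\mathcal H\in\F$ be the event that $\nu(A_1)\ge c_2/2$ and at least half of $U$ is good. On $\mathcal H$, reveal the vertices $\eta(a)$, $a\in A_1$, one by one. Each is good with conditional probability at least $\frac12-|A_1|/|U|\ge\frac13$. Since $\sum_a\nu(a)^2\le(\log n)^{-2}$, Hoeffding's inequality shows that, except with conditional probability $e^{-c\log^2n}$,
\[
\sum_{a\in A_1}\nu(a)\one\{\eta(a)\text{ is good}\}\ge\frac{\nu(A_1)}4\ge\frac{c_2}8 .
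\]
In that case the walk from $x$ hits $M$ within $3w$ steps with probability at least $c_2c_3/16$.

Let $\mathcal B$ be the event that $\Omega'$ holds, $A$ contains at most one matching edge, and this hitting probability is less than $c_2c_3/16$. It depends only on $\eta$, so Step 2 gives
\[
\tfrac12\PP(\mathcal B)\le\PP(\mathcal B\cap\mathcal H)\le e^{-c\log^2n}=o(1/n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\delta,\theta\in(0,1)$ and take $t_n$ from Proposition~\ref{pro:typical}. Since $d\ge\bar d$, we have $d((1-\delta)t_n)\to1$ in probability. Now apply Proposition~\ref{pro:worst} with $t=\lfloor(1+\delta)t_n\rfloor$. Whp the walk from any vertex hits $M$ within $3jw$ steps with probability at least $1-(1-c)^j$, for every $j$. The strong Markov property then gives $d(t+3jw)\le\theta+(1-c)^j$. As $w\ll t_n$ and $\theta$, $j$ are arbitrary, $d((1+2\delta)t_n)\to0$ in probability.
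\end{proof}

\section{Specific graphs}\label{sec:specific}

We verify Assumption~\ref{ass} for the two families. If $e^{\alpha h}<2$, then (B) is trivial, because a single vertex is left in one step. So when checking (B) we may assume that $e^{\alpha h}\ge2$.

\subsection{Graphs with linear growth of entropy}

\begin{proposition}\label{pro:entropy}
In the setting of Theorem~\ref{thm:entropy}(a), Assumption~\ref{ass} holds with $h=T\log(\Delta+1)$.
\end{proposition}

\begin{proof}
Condition (A) follows from the degree bound, and $\eps\gg1/\log n$ gives $h\ll\log n$ and $T\le a_0\log n$. Put $b_1=b_0/\log(\Delta+1)$ and $\alpha=\min(b_1/3,1/2)$. Let $|A|\le e^{\alpha h}$. Conditioning on whether $Y_T\in A$, we get
\[
b_1h\le H(Y_T)\le\log2+\log|A|+h\,\PP(Y_T\notin A)\le2\alpha h+h\,\PP(Y_T\notin A).
\]
Hence $\PP(Y_T\notin A)\ge\alpha$.
\end{proof}

\subsection{Graphs with polynomial growth of balls}

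\begin{proposition}\label{pro:poly}
In the setting of Theorem~\ref{thm:poly} with $\eps=n^{-o(1)}$, Assumption~\ref{ass} holds with $h\asymp\log(2/\eps)$.
\end{proposition}

\begin{proof}
Choose $k\ge1$ with $p(r)\le r^k$ for all $r\ge2$, and let $h=k\log T$. Then (A) holds and $h\ll\log n$.

Let $A\ne V$ and $y\in A$. The expected number of visits to $y$ before leaving $A$ is largest for the walk started at $y$. It then equals $\deg_G(y)$ times the effective resistance from $y$ to $V\setminus A$ (see~\cite[Chapter~9]{LP}). By connectivity this is at most $\Delta|A|$, so the mean exit time from $A$ is at most $\Delta|A|^2$. Take $\alpha=1/\big(k(2+\log_2(2\Delta))\big)\le\frac12$. If $|A|\le e^{\alpha h}$, then $e^{\alpha h}\ge2$ gives
\[
2\Delta|A|^2\le e^{\alpha h(2+\log_2(2\Delta))}=T .
\]
Condition (B) follows from Markov's inequality.
\end{proof}

\section{Other values of $\eps$}\label{sec:other}

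\subsection{Smaller values}

In this section $G$ is any connected graph of bounded degree, and the matchings form an arbitrary deterministic sequence. Bounded degree forces all mixing times to diverge, so $\eps\to0$ in both propositions. The invariant distribution $\pi_G$ of $P_G$ satisfies $\pi=(1+O(\eps))\pi_G$.

\begin{proposition}\label{pro:small}
If $\eps\ll1/\tmix^G(\theta)$ for some $\theta\in(0,1)$, then cutoff on $G^*$ is equivalent to cutoff on $G$.
\end{proposition}

\begin{proof}
Coupling the two walks until the first crossing gives $|d(t)-d^G(t)|\le\eps t+C\eps$. Both distances are therefore at most $\theta+o(1)$ at time $\tmix^G(\theta)$. If either walk has cutoff at $t_n$, it follows that $t_n\le(1+o(1))\tmix^G(\theta)\ll1/\eps$. Then $d-d^G\to0$ uniformly on $[0,2t_n]$, so the other walk has cutoff at $t_n$ too.
\end{proof}

\begin{proposition}\label{pro:critical}
Let $\tau=\tmix^{G,\lazy}(\frac14)$ and suppose that $\eps\asymp1/\tau$. If the walk on $G^*$ has cutoff at $t_n$, then the lazy walk on $G$ has cutoff at $2t_n$.
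\end{proposition}

\begin{proof}
For $u=O(\tau)$ we have the entrywise bound
\begin{equation}\label{eq:compare}
P_G^u\le(1+\eps)^uP^u\le CP^u .
\end{equation}
Fix $\delta\in(0,\frac14]$.

\smallskip\noindent\emph{Lower bound.} We show that if $t\to\infty$, $t=O(\tau)$ and $d(t)\to1$, then $d^{G,\lazy}(2(1-\delta)t)\to1$. Choose $x$ and $A$ with $\pi(A)\to0$ and $P^t(x,A)\to1$. Let $J$ be the set of integers within $t^{2/3}$ of $(1-\delta)t$, and put $f=\max_{u\in J}P^{t-u}\one_A$. The spectral theorem gives $\|(P^{j+2}-P^j)\one_A\|_{L^2(\pi)}\le2/j$. Telescoping over even and odd $j$ separately,
\[
\|f\|_{L^2(\pi)}\le2\sqrt{\pi(A)}+O(t^{-1/3})\to0 .
\]
So the set $B=\{f\ge\frac12\}$ has $\pi_G(B)\to0$. For $u\in J$ we have $P^u(x,B^c)\le2P^t(x,A^c)\to0$, and hence $P_G^u(x,B^c)\to0$ uniformly, by~\eqref{eq:compare}. The number of moves made by the lazy walk up to time $2(1-\delta)t$ lies in $J$ with probability $1-o(1)$. This proves the implication.

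If $t_n\ge2\tau$ along a subsequence, then taking $t=\tau$ contradicts the definition of $\tau$. So $t_n=O(\tau)$, and taking $t=\lfloor(1-\delta)t_n\rfloor$ gives the lower bound.

\smallskip\noindent\emph{Upper bound.} Let $\gamma$ and $\gamma_G$ be the spectral gaps of $P$ and $P_G$. The standard bound $2d(t)\ge|1-\gamma|^t$ (see~\cite[Chapter~12]{LP}), together with $d(2t_n)\to0$, shows that $\gamma t_n\to\infty$. Inserting a second eigenfunction of $P_G$ into the variational formula for $\gamma$ gives $\gamma\le C(\gamma_G+\eps)$. Since $\eps t_n=O(1)$, we conclude that $\gamma_Gt_n\to\infty$.

By~\eqref{eq:compare}, uniformly in $x$ and in $(1+\delta)t_n\le u\le4t_n$, the measure $P_G^u(x,\cdot)$ is the sum of a measure bounded by $C\pi_G$ and a measure of mass $o(1)$. Averaging over the number of moves, the same is true of the lazy walk at time $2(1+2\delta)t_n$. A further $\delta t_n$ lazy steps contract mean-zero functions in $L^2(\pi_G)$ by the factor $(1-\gamma_G/2)^{\lfloor\delta t_n\rfloor}\to0$. Hence $d^{G,\lazy}((2+5\delta)t_n)\to0$.
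\end{proof}

\subsection{Proof of Theorems~\ref{thm:entropy} and~\ref{thm:poly}}

The cutoff statements and the orders of the mixing times follow from Theorem~\ref{thm:main} with Propositions~\ref{pro:entropy} and~\ref{pro:poly}. Statements (b) and (c) follow from Propositions~\ref{pro:small} and~\ref{pro:critical}. Indeed, these hold for every sequence of matchings, and cutoff whp implies cutoff for some sequence of matchings. \qed

\appendix
\section{The spectral gap}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Consider the bipartite double cover of $G^*$. Its vertex set is $V\times\{0,1\}$, and each edge $\{x,y\}$ of $G^*$ lifts to the two edges $\{(x,i),(y,1-i)\}$. The eigenvalues of its walk are those of $P$ and of $-P$, so it suffices to bound its spectral gap below by $c\eps$. We show that whp
\begin{equation}\label{eq:expansion}
|\partial S|\ge c|S|\qquad\text{for all }S\subseteq V\times\{0,1\}\text{ with }|S|\le n,
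\end{equation}
where $\partial S$ is the set of edges leaving $S$. By Cheeger's inequality for bounded degree graphs (see~\cite[Chapter~13]{LP}), this gives $\sum_{\{u,v\}}(f(u)-f(v))^2\ge c\min_z\sum_u(f(u)-z)^2$ for every $f$, where the first sum is over all edges. Every edge has weight at least $\eps$ and the invariant distribution is comparable to the uniform one, so the lemma follows.

Let $\ell=600$. Partition $V$ into subtrees of $G$ with sizes between $\ell$ and $(\Delta+1)\ell$. To do so, root a spanning tree, repeatedly remove a minimal branch with at least $\ell$ vertices, and attach the remainder to an adjacent part. Each part lifts to two disjoint trees, which we call \emph{cells}. If $S'$ is the union of the cells contained in $S$, then
\[
|S\setminus S'|\le(\Delta+1)\ell\,|\partial S|\qquad\text{and}\qquad|\partial S'|\le|\partial S|+(\Delta+1)|S\setminus S'| .
\]
So it is enough to prove~\eqref{eq:expansion} for unions of cells. At most $(2en/k)^{k/\ell}$ of these have size $k$.

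Fix such a union $S$ of size $k\le n$, and give $x\in V$ the type $\{i:(x,i)\in S\}$. Let $x$ have type $\{0\}$, $\{1\}$ or $\{0,1\}$. Its matching edge has a lift in $\partial S$ unless $\eta(x)$ has type $\{1\}$, $\{0\}$ or $\{0,1\}$ respectively. The most frequent of these three types has at least $k/4$ vertices, and the type it requires of a partner has at most $k/2$.

Reveal the partners of $r=\lceil k/16\rceil$ vertices of the most frequent type, each time choosing a vertex that is still unmatched. Each partner has the required type with conditional probability at most $(k/2)/(n-2r+1)\le0.6k/n$. If $|\partial S|<k/160$, then at most $r/10$ partners fail to have the required type. Therefore
\[
\PP\Big(|\partial S|<\frac k{160}\Big)\le\binom{r}{\lfloor r/10\rfloor}\Big(\frac{0.6k}{n}\Big)^{0.9r}\le(10e)^{r/10}\Big(\frac{0.6k}{n}\Big)^{0.9r}\le\Big(\frac{0.9k}{n}\Big)^{k/18}.
\]
Our choice of $\ell$ gives $(2en/k)^{1/\ell}\le(0.9k/n)^{-1/36}$ for all $k\le n$. The union bound over $S$ is thus at most $\sum_{k=1}^n(0.9k/n)^{k/36}$, which tends to $0$ by dominated convergence.
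\end{proof}

\begin{thebibliography}{99}\small

\bibitem{SW} Z.~Baran, J.~Hermon, A.~\v{S}arkovi\'c, A.~Sly and P.~Sousi. Random walk on the small-world network model in 3 or more dimensions. arXiv:2609.12056, 2026.

\bibitem{BHSS} Z.~Baran, J.~Hermon, A.~\v{S}arkovi\'c and P.~Sousi. Phase transition for random walks on graphs with added weighted random matching. \emph{Probab. Theory Related Fields} 193 (2025), 989--1074. arXiv:2306.13077.

\bibitem{BHP} R.~Basu, J.~Hermon and Y.~Peres. Characterization of cutoff for reversible Markov chains. \emph{Ann. Probab.} 45 (2017), 1448--1487.

\bibitem{BLP} A.~Ben-Hamou, E.~Lubetzky and Y.~Peres. Comparing mixing times on sparse random graphs. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019), 1116--1130.

\bibitem{BS} A.~Ben-Hamou and J.~Salez. Cutoff for nonbacktracking random walks on sparse random graphs. \emph{Ann. Probab.} 45 (2017), 1752--1770.

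\bibitem{BLPS} N.~Berestycki, E.~Lubetzky, Y.~Peres and A.~Sly. Random walks on the random graph. \emph{Ann. Probab.} 46 (2018), 456--490.

\bibitem{BB} S.~Blach\`ere and S.~Brofferio. Internal diffusion limited aggregation on discrete groups having exponential growth. \emph{Probab. Theory Related Fields} 137 (2007), 323--343.

\bibitem{BHM} S.~Blach\`ere, P.~Ha\"issinsky and P.~Mathieu. Asymptotic entropy and Green speed for random walks on countable groups. \emph{Ann. Probab.} 36 (2008), 1134--1152.

\bibitem{BCS} C.~Bordenave, P.~Caputo and J.~Salez. Random walk on sparse random digraphs. \emph{Probab. Theory Related Fields} 170 (2018), 933--960.

\bibitem{BL} C.~Bordenave and H.~Lacoin. Cutoff at the entropic time for random walks on covered expander graphs. arXiv:1812.06769.

\bibitem{BrS} A.~Broder and E.~Shamir. On the second eigenvalue of random regular graphs. \emph{Proc. 28th FOCS} (1987), 286--294.

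\bibitem{Dubail} B.~Dubail. Cutoff for mixtures of permuted Markov chains: reversible case. arXiv:2401.03937.

\bibitem{Gilch} L.~A.~Gilch. Asymptotic entropy of random walks on free products. \emph{Electron. J. Probab.} 16 (2011), 76--105.

\bibitem{HSS} J.~Hermon, A.~Sly and P.~Sousi. Universality of cutoff for graphs with an added random matching. \emph{Ann. Probab.} 50 (2022), 203--240.

\bibitem{LP} D.~A.~Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.

\bibitem{MS} P.~Mathieu and A.~Sisto. Deviation inequalities for random walks. \emph{Duke Math. J.} 169 (2020), 961--1036.

\bibitem{SY} A.~Sly and S.~Yang. Cutoff for simple random walk on preferential attachment graphs. arXiv:2611.00717, 2026.

\end{thebibliography}
\end{document}
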